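\documentclass[aps,prd,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}

\title{Limits on Mass and Redshift of Neutron Stars in $R^2$-Gravity with a Scalar Axion Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove limits on non-rotating stars in $R^2$ gravity with an axion
field that are independent of the coupling constants and of the axion
mass. For every causal equation of state the total mass, including the
part outside the surface, is at most $7/16$ of the radius. The Buchdahl
value $4/9$ is therefore never reached. The surface redshift is at most
$3/2$. For anisotropic matter with $p_r+2p_t\le\Omega\epsilon$,
$1\le\Omega\le3$, the redshift is at most $2\Omega$, and this limit is
sharp. Under mild additional conditions, the mass for a given equation
of state remains bounded when the couplings grow without limit.
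\end{abstract}

\maketitle

\section{Introduction}

The masses, radii and redshifts of neutron stars test both the equation
of state (EoS) of dense matter and the theory of gravity. The
best-studied alternative to general relativity (GR) in this context is
$f(R)=R+\alpha R^2$, which came from cosmology \cite{Starobinsky} (see
\cite{Olmo} for a review of stellar models). In this theory the scalar
curvature does not vanish outside a star, and it contributes to the mass
seen by a distant observer \cite{Yazadjiev,AOC}.

Astashenok and Odintsov \cite{AO1,AO2} added an axion field $\phi$ with
the coupling $\beta\phi R^2$. For the GM1 and APR equations of state
they found numerically that heavy stars gain about $0.15M_\odot$, and
they suggested that this gain has an upper limit as $\beta$ grows
\cite{AO2}. This raises the question of what can be proved for all
couplings and all reasonable EoS.

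In GR the mass $M$ and radius $r_s$ of a fluid star with decreasing
density satisfy $M\le4r_s/9$ \cite{Buchdahl,Bondi}. Andr\'easson
\cite{Andreasson} proved the sharp inequality
$2M/r_s\le1-(1+2\Omega)^{-2}$ for matter with $\epsilon,p_r\ge0$ and
$p_r+2p_t\le\Omega\epsilon$. Less is known beyond GR. In some
scalar-tensor theories even $2M>r_s$ occurs \cite{Tsuchida}. For $f(R)$
gravity, the authors of \cite{Goswami,Carpio} assume that an effective
density, which includes curvature terms, decreases outward. They obtain
$$
\frac{2m_s}{r_s}\le1-\left(1+2\,\frac{f_R(\mbox{center})}{f_R(\mbox{surface})}\right)^{-2},
$$
where $m_s$ is the mass inside the surface. The right-hand side depends
on the unknown solution. To pass from $m_s$ to $M$, a Schwarzschild
exterior is imposed in \cite{Goswami}, and a numerically tested ansatz is
used in \cite{Carpio}. Causal and incompressible stars in $R^2$ gravity
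have been studied numerically for selected values of $\alpha$
\cite{ACOO,Garcia}.

Here we derive limits which contain no unknown quantities and require no
assumption about an effective density. For any causal EoS, any
$\alpha>0$, any $\beta$ and any axion mass, the total mass and the
surface redshift obey
$$
M\le\frac{7}{16}\,r_s<\frac49\,r_s,\qquad z_s\le\frac32 .
$$
We also obtain a sharp redshift limit for anisotropic matter, a relation
between $M$ and $m_s$, and a limit on the mass for a given EoS. The
method builds on the phase-plane approach to such inequalities in GR
\cite{Bondi,Andreasson,KS}. The new step is to include the gradient of
$f_R$ in the comparison function and to let its coefficients depend on
the lapse.

\section{Basic Equations for Non-Rotating Stars in Dimensionless Variables}

We set $G=c=1$ and use the action of \cite{AO2},
\begin{equation}
I=\int d^4x\sqrt{-g}\left(\frac{f}{16\pi}-\frac12\partial^\mu\phi\,\partial_\mu\phi
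-\frac12m_a^2\phi^2\right)+I_{\rm matter},\qquad
f=R+\tilde\alpha R^2,\quad\tilde\alpha=\alpha+\beta\phi ,
\end{equation}
with $\alpha>0$. Simple $R^2$ gravity is the case $\beta=0$, $\phi=0$.
With $F=f_R=1+2\tilde\alpha R$, the field equations, their trace and the
axion equation are
\begin{equation}\label{field}
FR_{\mu\nu}-\frac f2g_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)F=8\pi T_{\mu\nu},
\end{equation}
\begin{equation}\label{scalars}
3\Box F=R+8\pi T,\qquad\Box\phi=m_a^2\phi-\frac{\beta R^2}{16\pi}.
\end{equation}
The tensor $T_{\mu\nu}$ includes the free axion part. We do not assume
that this part is small.

We write the metric in terms of the proper radial distance $\ell$,
\begin{equation}
ds^2=-N^2(\ell)dt^2+d\ell^2+r^2(\ell)(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
and denote $d/d\ell$ by a prime. Matter has energy density
$\epsilon\not\equiv0$, radial pressure $p_r$ and tangential pressure
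$p_t$, and we put $\sigma=p_r+2p_t$. It vanishes for $\ell>\ell_s$. The
index $s$ refers to the surface, so that $z_s=1/N_s-1$.

By a star we mean a solution with the following standard properties. The
functions $N$, $r$, $F$, $\phi$ are continuously differentiable and
piecewise smooth, with locally bounded second derivatives, so jumps of
density are allowed. Everywhere $N>0$ and $F>0$, and $r>0$ for $\ell>0$.
At the center $r=0$, $r'=1+O(\ell^2)$ and $N',F',\phi'=O(\ell)$. At
infinity the metric approaches the Schwarzschild metric:
\begin{equation}\label{asym}
N,F,r'\to1,\quad\phi\to0,\quad r^2N'\to M,\quad r(1-r')\to M,\quad r^2F'\to0 .
\end{equation}
Differential relations below hold almost everywhere.

We consider two classes of matter.
\begin{itemize}
\item[(A)] \emph{Anisotropic matter:} $\epsilon\ge0$, $\epsilon+p_r\ge0$,
$\epsilon+p_t\ge0$ and $\sigma\le\Omega\epsilon$, with a constant
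$1\le\Omega\le3$. The dominant energy condition implies this with
$\Omega=3$.
\item[(C)] \emph{Causal perfect fluid:} $p_r=p_t=p$ is positive inside
the star and zero on the surface, and $\epsilon(p)-p$ is non-negative and
non-decreasing in $p$. Thus sound is not faster than light. Phase
transitions are allowed.
\end{itemize}

Let a dot denote $d/d\tau=r\,d/d\ell$, and define
\begin{equation}
x=r',\quad y=\frac{rN'}{N},\quad v=\frac{rF'}{F},\qquad
X=x+\frac v2,\quad Y=y+\frac v2,\quad\Theta=X+Y .
\end{equation}
Then $X$, $Y$ and $\Theta$ are the logarithmic $\tau$-derivatives of
$\tilde r=r\sqrt F$, $\tilde N=N\sqrt F$ and $w=rNF$, respectively. The
dimensionless sources are
$$
(E,P,\Sigma)=\frac{8\pi r^2}{F}(\epsilon,p_r,\sigma),\qquad
K=\frac{4\pi r^2\phi'^2}{F},\qquad V=\frac{4\pi r^2m_a^2\phi^2}{F},
$$
$$
\mathcal R=\frac{r^2R}{F},\qquad U=V+\frac{r^2\tilde\alpha R^2}{2F},\qquad
S=\frac34v^2+K .
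$$
In the orthonormal frame one has
$$
FR_{\hat t\hat t}-\nabla_{\hat t}\nabla_{\hat t}F=\frac{(r^2FN')'}{r^2N},\qquad
FR_{\hat\theta\hat\theta}-\nabla_{\hat\theta}\nabla_{\hat\theta}F
=\frac F{r^2}-\frac{(NFrr')'}{r^2N},
$$
$$
\Box F=\frac{(r^2NF')'}{r^2N},\qquad r^2G_{\hat\ell\hat\ell}=x^2+2xy-1 .
$$
The $tt$ and $\theta\theta$ components of (\ref{field}), its trace and
its $\ell\ell$ component therefore give
\begin{align}
\dot Y+\Theta Y&=\tfrac12(E+\Sigma)-U,\label{eY}\\
\dot X+\Theta X&=1-\tfrac12(E-P)-U,\label{eX}\\
\dot v+\Theta v&=\tfrac13(\mathcal R+\Sigma-E-2K-4V),\label{ev}\\
\Pi\equiv X^2+2XY-1&=P+S-U.\label{con}
\end{align}
Note that $\Theta^2=1+Y^2+\Pi$. From (\ref{eX}) and (\ref{con}) we also
have
\begin{equation}\label{eX2}
\dot X=XY-\tfrac12(E+P)-S .
\end{equation}

\section{General Properties of Solutions with a Scalar Axion Field}

We first show that the axion cannot lower the effective coupling. The
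function $\psi=\beta\phi$ obeys
$$
(r^2N\psi')'=r^2N\left(m_a^2\psi-\frac{\beta^2R^2}{16\pi}\right).
$$
Suppose that $\psi<0$ on some maximal interval. There $r^2N\psi'$ does
not increase. It is non-positive at the left end, which is either the
center or a zero of $\psi$. So $\psi$ can never return to zero, contrary
to (\ref{asym}). Hence
\begin{equation}\label{signs}
\tilde\alpha\ge\alpha>0,\qquad U\ge V\ge0,\qquad
{\rm sign}\,\mathcal R={\rm sign}\,(F-1).
\end{equation}

Equations (\ref{con}) and (\ref{eX2}) give the usual focusing and mass
equations of the Einstein frame,
$$
\frac{d}{d\tau}\frac{X}{\tilde N}=-\frac{E+P+2S}{2\tilde N},\qquad
\frac{d}{d\tau}\left[\tilde r(1-X^2)\right]=\tilde rX(E+S+U).
$$
We integrate the first from infinity, and then the second from the
center. The result is
\begin{equation}\label{Xb}
0<\tilde N\le X\le1,\qquad\tilde r(1-X^2)\le2M ,
\end{equation}
with $X<1$ for $\ell\ge\ell_s$.

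Next we find the sign of the total radial pressure $\Pi$, by an argument
familiar from no-hair theorems \cite{Bekenstein}. Where $\Sigma=3P$,
Equations (\ref{eY}), (\ref{con}) and (\ref{eX2}) give
$\dot\Pi=2X\Pi-Y(E+P+2S)-4XS$, and so
$$
\frac{d}{d\tau}\frac{\tilde N\Pi}{\tilde r^2X}
=-\frac{\tilde N}{\tilde r^2X}\left[\frac{1-X^2}{2X}(E+P+2S)+4XS\right]\le0 .
$$
The differentiated quantity vanishes at infinity. Since
$2XY=\Pi+1-X^2$, we obtain
\begin{equation}\label{Pi}
\Pi\ge0,\qquad Y\ge0,\qquad\Theta\ge1 .
\end{equation}
This holds for $\ell\ge\ell_s$ in class (A) and everywhere in class (C).
For $\ell\ge\ell_s$ the last two inequalities are strict.

Finally, suppose that $v<0$ and $F\le1$ at some $\ell\ge\ell_s$. By
(\ref{ev}) and (\ref{signs}), $wv$ does not increase in vacuum while
$F\le1$. Then $F$ decreases forever and cannot tend to $1$. Therefore
\begin{equation}\label{ext}
\ell\ge\ell_s\ \mbox{ and }\ v<0\quad\Longrightarrow\quad F>1,\quad\mathcal R>0 .
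\end{equation}

\section{Limits on Compactness and Redshift}

\subsection{The comparison function}

Let $\kappa$ be a Lipschitz function with $1\le\kappa\le4$ and
$\dot\kappa=-\lambda y$, where $\lambda$ is bounded. Put $\xi=1-X$ and
\begin{equation}
Q_i=Y-\kappa\xi-c_iv,\qquad c_0=0,\quad c_1=\frac\kappa2,\quad c_2=\frac{\kappa-1}{2}.
\end{equation}
We differentiate $Q_i$ using (\ref{eY})--(\ref{ev}). The term
$\kappa P/2$ coming from (\ref{eX}) is eliminated by (\ref{con}). Since
$\Pi+2(1-\Theta)=\xi^2-2\xi Y$, we find
\begin{equation}\label{Q1}
\dot Q_i+\Theta Q_i=\frac\kappa2\left(\xi^2-2\xi Y-\frac34v^2\right)
-\dot\kappa\xi-\dot c_iv-D_i,
\end{equation}
$$
D_i=\frac{(3\kappa-3-2c_i)E-(3-2c_i)\Sigma}{6}+\frac{c_i}{3}\mathcal R
+\left(\frac\kappa2-\frac{2c_i}{3}\right)K
+\left[\left(1+\frac\kappa2\right)U-\frac{4c_i}{3}V\right].
$$
The last two terms of $D_i$ are non-negative, because $c_i\le\kappa/2$,
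$\kappa\le4$ and $U\ge V$. The first term vanishes in vacuum. In matter
it is non-negative for $i=0$ and $i=1$ if
\begin{equation}\label{matter}
\sigma\le(\kappa-1)\epsilon,\qquad(3-\kappa)\sigma\le(2\kappa-3)\epsilon .
\end{equation}
For $\kappa\ge2$ only the first condition has to be checked. Indeed, for
$2\le\kappa\le3$ the second follows from
$(3-\kappa)(\kappa-1)\le2\kappa-3$, and for $3<\kappa\le4$ it follows
from $\sigma\ge-3\epsilon$.

Now substitute $y=Y-v/2$ and $\xi=(Y-c_iv-Q_i)/\kappa$ into (\ref{Q1}).
This gives
\begin{equation}\label{Q2}
\dot Q_i+\Theta Q_i=B_iQ_i+\frac{q_i}{\kappa}-D_i,\qquad
B_i=Y-\xi-\frac{Q_i}{2\kappa}-\frac{\lambda y}{\kappa},
\end{equation}
with the quadratic forms
\begin{align}
q_0&=-(\kappa-\tfrac12-\lambda)Y^2-\tfrac12\lambda Yv-\tfrac38\kappa^2v^2,\label{q0}\\
q_1&=-(\kappa-\tfrac12-\lambda)Y^2+\tfrac12\left[\kappa(\kappa-1)-\lambda\right]Yv
-\tfrac14\kappa^2v^2,\label{q1}\\
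q_2&=-(\kappa-\tfrac12-\lambda)Y^2+\tfrac12(\kappa-1)^2Yv
-\tfrac18\left[3\kappa^2-(\kappa-1)^2+2\lambda\right]v^2.\label{q2}
\end{align}
On an interval where $q_i\le0$ and $D_i\ge0$, the function
$wQ_i\exp(-\int B_i\,d\tau)$ does not increase. Thus the inequality
$Q_i\le0$ propagates outward. The interval may begin at the center, where
$wQ_i\to0$ and $B_i=O(\ell^2)$.

\subsection{Inequalities inside the star}

In class (A) we take $\kappa=1+\Omega$ and $\lambda=0$. Conditions
(\ref{matter}) hold and $q_0\le0$. Also $q_1\le0$, since its discriminant
condition $(\kappa-1)^2\le4\kappa-2$ holds for $2\le\kappa\le4$.

In class (C) we use the log-enthalpy and the Bernoulli relation,
$$
H=\int_0^p\frac{d\bar p}{\epsilon(\bar p)+\bar p}=\ln\frac{N_s}{N}.
$$
Causality gives $\epsilon(\bar p)+\bar p\le\epsilon(p)-p+2\bar p$ for
$\bar p\le p$. Hence $2H\ge\ln[(\epsilon+p)/(\epsilon-p)]$, that is,
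\begin{equation}\label{tanh}
\frac p\epsilon\le\frac{\mu^2-1}{\mu^2+1},\qquad\mu=e^H\ge1 .
\end{equation}
We choose
\begin{equation}\label{kappa}
\kappa=\min\left\{4,\ \frac{5+9\mu}{8}\right\}\ \mbox{ inside the star},\qquad
\kappa=\frac74\ \mbox{ outside}.
\end{equation}
Then $\lambda=\kappa-5/8$ or $\lambda=0$.

The first condition in (\ref{matter}) is clear for $\kappa=4$. For
$\kappa<4$ it follows from (\ref{tanh}) if
$8(\mu^2-1)\le(3\mu-1)(\mu^2+1)$. With $u=2-\mu$, the difference of the
two sides is
$$
3\mu^3-9\mu^2+3\mu+7=3(\mu+1)u^2-3u+1\ge6u^2-3u+1>0 .
$$
The second condition must be checked only for $\kappa<2$, that is, for
$\mu<11/9$. There $3-\kappa\le5/4$ and $p/\epsilon\le\mu-1$, so
$$
(3-\kappa)\frac{3p}{\epsilon}\le\frac{15}{4}(\mu-1)\le\frac12+\frac94(\mu-1)=2\kappa-3 .
$$
For $\lambda=0$ we again have $q_0\le0$. For $\lambda=\kappa-5/8$ the
discriminant condition for $q_0\le0$ is $(\lambda/\kappa)^2\le3/4$. It
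holds because $\lambda/\kappa\le27/32$. Further,
$\kappa(\kappa-1)-\lambda\ge\kappa^2-2\kappa+5/8>0$ for $\kappa\ge7/4$.
Since $Y\ge0$ by (\ref{Pi}), we have $q_1\le0$ wherever $v\le0$.

In both classes $D_0\ge0$ and $q_0\le0$, so
\begin{equation}\label{in0}
Y\le\kappa(1-X)\quad\mbox{everywhere}.
\end{equation}
Now take a point with $v<0$ and $F>1$, and go inward to the nearest zero
of $v$, which may be the center. At this zero $Q_1=Q_0\le0$. Between the
two points $F$ decreases outward, so $F>1$ and $\mathcal R>0$ there. Thus
$D_1\ge0$ and $q_1\le0$ on this interval, and $Q_1\le0$ propagates. Since
$\xi+v/2=1-x$, we obtain
\begin{equation}\label{in1}
Y\le\kappa(1-x)\quad\mbox{wherever }v<0\mbox{ and }F>1 .
\end{equation}
No sign of the curvature in the core has been assumed. By (\ref{ext}),
the two inequalities combine on the surface into
\begin{equation}\label{surf}
Y_s\le\kappa_s(1-\zeta_s),\qquad\zeta=\max(X,x),
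\end{equation}
where $\kappa_s=1+\Omega$ in class (A) and $\kappa_s=7/4$ in class (C).

\subsection{Total mass}

Outside the star, Equations (\ref{eY}), (\ref{ev}) and (\ref{eX2}) give
$$
\frac1r\frac{d}{d\tau}(rXY)=-\frac v2XY-SY-XU,
$$
$$
\frac1r\frac{d}{d\tau}(rxY)=vY^2-\frac23(S-V)Y-\frac16\mathcal RY-xU .
$$
Where $v\ge0$ we have $\zeta=X$, and the first expression is
non-positive. Where $v<0$ we have $\zeta=x>0$. There the second
expression is non-positive, by (\ref{ext}) and because
$S-V\ge S-U=\Pi\ge0$. Hence the locally Lipschitz function $r\zeta Y$
does not increase outside the star. Its limit at infinity is $M$.
Together with (\ref{surf}) this yields
\begin{equation}\label{mass}
M\le\kappa_sr_s\,\zeta_s(1-\zeta_s)\le\frac{\kappa_s}{4}\,r_s .
\end{equation}

We can also compare $M$ with the mass inside the surface,
$m_s=r_s(1-x_s^2)/2$. If $x_s\ge0$, which is the case whenever $r$ can
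serve as a radial coordinate, then
$2\zeta_s(1-\zeta_s)\le1-\zeta_s^2\le1-x_s^2$. If $F'_s<0$, then
$x_s>X_s>0$ and $r_s<\tilde r_s$, and (\ref{Xb}) applies. Therefore
\begin{equation}\label{halo}
M\le\kappa_sm_s\quad\mbox{if }r'_s\ge0,\qquad\qquad
m_s\le M\le\kappa_sm_s\quad\mbox{if }F'_s<0 .
\end{equation}

\subsection{Surface redshift}

The exterior is not Schwarzschild, so the redshift needs a separate
argument. In this subsection only, we choose for $\ell\ge\ell_s$
$$
\kappa=\frac12+\left(\kappa_s-\frac12\right)\min\left\{1,\frac{N_s}{N}\right\},
$$
so that $\lambda=0$ or $\lambda=\kappa-1/2$. Suppose that
$(2\kappa_s-1)N_s<1$. Since $N\to1$, there is a first point $\ell_1$ at
which $\kappa=1$. On $[\ell_s,\ell_1]$ consider the Lipschitz function
$$
Q=Y-\kappa\xi+\frac{\kappa-1}{2}\max(0,-v).
$$
By (\ref{surf}), $Q\le0$ at $\ell_s$. Where $v\ge0$ we have $Q=Q_0$, with
$D_0\ge0$ and, since $Y>0$, with $q_0\le0$. Where $v<0$ we have $Q=Q_2$,
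with $q_2\le0$ and, by (\ref{ext}), with $D_2\ge0$. So $Q\le0$ propagates
to $\ell_1$. But $Q(\ell_1)=\Theta-1>0$, which is a contradiction. Hence
$N_s\ge1/(2\kappa_s-1)$, or
\begin{equation}\label{red}
z_s\le2(\kappa_s-1).
\end{equation}

\subsection{Sharpness for anisotropic matter}

In class (A) the limit (\ref{red}) reads $z_s\le2\Omega$. As in GR
\cite{Andreasson}, it is approached by thin shells. We first construct
such shells in GR, where $X=x$, $Y=y$, $S=U=0$ and $P=x^2+2xy-1$.

Put $\omega=1$ if $\Omega=1$, and otherwise take $1<\omega<\Omega$. Let
$\chi(P)$ be a smooth function with values in $[0,1]$, equal to $0$ for
$P\le\eta$ and to $1$ for $P\ge2\eta$. Surround a flat ball by a shell
with
$$
E=2/\delta,\qquad\Sigma=[1+(\omega-1)\chi(P)]E .
$$
In the variable $b=\tau/\delta$, Equations (\ref{eX2}) and (\ref{eY})
become
$$
\frac{dx}{db}=-1+\delta\left(xy-\frac P2\right),\qquad
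\frac{dy}{db}=2+(\omega-1)\chi(P)-\delta(x+y)y ,
$$
with $x=1$, $y=0$ at $b=0$. For $\delta=0$ and $\chi\equiv1$ the solution
is $x=1-b$, $y=(1+\omega)b$. Along it $P=b[2\omega-(1+2\omega)b]$, which
returns to zero at $x=1/(1+2\omega)$.

For $\delta=0$ and any value of $\chi$, one has $dP/db\ge2$ at the first
end of this segment and $dP/db\le-2\omega$ at the second. The cutoff
therefore acts only on intervals of length $O(\eta)$, and the return to
$P=0$ is transversal. By continuous dependence, for small $\eta$ and then
small $\delta$, the return takes place arbitrarily close to
$x=1/(1+2\omega)$. We end the shell there and attach the Schwarzschild
metric, so that $N_s=x_s$. In the shell $\epsilon>0$, $p_r\ge0$, $p_t>0$
and $r^2R=E-\Sigma$.

If $\Omega=1$, then $R\equiv0$. The shell with $\phi=0$ solves
(\ref{field}) and (\ref{scalars}) exactly. Thus $z_s\le2$ is sharp for
every $\alpha$, $\beta$ and $m_a$.

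If $\Omega>1$, then $R$ is smooth and is supported in a compact part of
the interior of the shell, where all inequalities of class (A) are
strict. Take $\beta=0$, $\phi=0$, multiply all lengths by $L$, and define
the matter by (\ref{field}). The Einstein terms scale as $L^{-2}$. The
terms with $\alpha$ scale as $L^{-4}$ and vanish outside the support of
$R$. For large $L$ we obtain a star of class (A) with $F>0$ and the same
redshift. Letting $\omega\to\Omega$, we see that $z_s\le2\Omega$ is sharp
in simple $R^2$ gravity for every $\alpha>0$.

\section{Upper Limit on the Mass for a Given Equation of State}

Inequality (\ref{mass}) does not prevent mass and radius from growing
together with the couplings. We now exclude this for stars of class (C)
in which the pressure does not increase outward.

The rest-mass density $\rho_b=(\epsilon+p)e^{-H}$ is a non-decreasing
function of $p$. We assume that, for some constant $\rho_*>0$,
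\begin{equation}\label{low}
\frac{p}{\epsilon+p}\le\left(\frac{\rho_b}{\rho_*}\right)^{1/3}.
\end{equation}
The left-hand side never exceeds $1/2$. So $\rho_*$ exists whenever
$p=O(\rho_b^{4/3})$ as $p\to0$, which covers ordinary crusts and
self-bound matter. Let $m_b(\ell)=4\pi\int_0^\ell\rho_br^2d\ell$ and
$M_b=m_b(\ell_s)$. The Bernoulli relation gives
$w(E+P)\,d\tau=2N_s\,dm_b$.

The sum of (\ref{eY}) and (\ref{eX}) is
$$
\dot\Theta=1-\Theta^2+2P-2U=\Theta^2-1-2Y^2-2S .
$$
From (\ref{in0}) and $\kappa\le4$ we have $Y\ge\frac43(\Theta-1)$. At
$\Theta=2$ this would give $\dot\Theta\le3-32/9<0$. Since $\Theta=1$ at
the center, $1\le\Theta<2$ everywhere. The same equations give two
identities,
$$
\frac{d}{d\tau}\left[w(1-X+Y)\right]=w(\Theta-1+E+P),\qquad
\frac{d}{d\tau}\left[w^2(\Theta^2-1)\right]=4w^2\Theta(P-U).
$$
We integrate them from the center to infinity. There $w(1-X+Y)\to2M$ and
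$w^2(\Theta^2-1)\ge w^2Y^2\to M^2$. Therefore
\begin{equation}\label{virial}
M\ge N_sM_b,\qquad M^2\le16N_s\int\frac{wp}{\epsilon+p}\,dm_b .
\end{equation}
The second relation is an analogue of the Newtonian integral theorems on
stellar equilibrium \cite{Chandra}.

To estimate $w$, put $\hat r=r\min(1,\sqrt F)$. We claim that
$\hat r'\le1$ and $w\le\hat r$. Where $F\le1$, both statements follow
from (\ref{Xb}), since $\hat r'=\sqrt FX$ and $w=\hat r\tilde N$. Where
$F>1$, we have $\hat r'=x\le1$, by (\ref{Xb}) if $v\ge0$ and by
(\ref{in1}) and $Y\ge0$ if $v<0$. In that region we also have
$$
\frac{d}{d\tau}\ln(NF)=\Theta-x\ge0 .
$$
So $NF$ grows outward until $F=1$ or until infinity, where $NF\le1$. Thus
$w\le r$, and the claim is proved.

Since $\rho_b$ does not increase outward and $r^2\ge\hat r^2\hat r'$, it
follows that $m_b\ge\frac{4\pi}{3}\rho_b\hat r^3\ge\frac{4\pi}{3}\rho_bw^3$.
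Then (\ref{low}) and (\ref{virial}) give
$$
M^2\le12N_s\left(\frac{3}{4\pi\rho_*}\right)^{1/3}M_b^{4/3}
\le12\left(\frac{3}{4\pi\rho_*N_s}\right)^{1/3}M^{4/3}.
$$
By (\ref{red}), $N_s\ge2/5$. We arrive at a limit which depends on the
EoS alone:
\begin{equation}\label{abs}
M\le\left(\frac{3240}{\pi\rho_*}\right)^{1/2}.
\end{equation}

\section{Discussion of Results}

The limits (\ref{mass})--(\ref{red}) are collected in Table~\ref{T}. They
hold for stable and unstable stars alike, and no expansion in the
couplings was used.

\begin{table}[h!]
\centering
\caption{Upper limits valid for all $\alpha>0$, $\beta$ and $m_a$. The
last column assumes $r'_s\ge0$.}\label{T}
\begin{tabular}{lccc}
\hline
Matter & $\quad z_s\quad$ & $\quad M/r_s\quad$ & $\quad M/m_s\quad$\\
\hline
Causal perfect fluid & $3/2$ & $7/16$ & $7/4$\\
Class (A), $\Omega=1$ & $2$ (sharp) & $1/2$ & $2$\\
Class (A), $1<\Omega\le3$ & $2\Omega$ (sharp for $\beta=0$) & $(1+\Omega)/4$ & $1+\Omega$\\
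\hline
\end{tabular}
\end{table}

For causal matter, neither the curvature outside the star nor the axion
cloud can carry the total mass to the Buchdahl value. In physical units,
$M\le3.56M_\odot\,(r_s/12\mbox{ km})$. For comparison, the most compact
star in the table of \cite{AO2} has $M/r_s\approx0.29$. A non-rotating
star with $z_s>3/2$ could not be described by a causal fluid for any
$\alpha>0$, $\beta$ and $m_a$. Causality entered these limits only
through (\ref{matter}) with the choice (\ref{kappa}). These conditions
can be tested directly on a tabulated EoS, including one such as APR that
becomes superluminal at high density.

Equation (\ref{halo}) supplies a derived relation between the interior
and total masses, where \cite{Carpio} had to use an ansatz. For a causal
star at most $3/7$ of the mass lies outside the surface. The possibility
$z_s>2$ reported in \cite{Carpio} does not conflict with our limits. The
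solutions computed there have oscillating exterior curvature, which
corresponds to $\alpha<0$ in our convention.

Equation (\ref{abs}) proves that the mass increase is bounded uniformly
in the couplings, as suggested in \cite{AO2}. Its constant is crude, and
it does not show that the limiting increase is close to $0.15M_\odot$. We
also do not claim that $7/16$, $3/2$ or the other mass limits in the
table are optimal. In GR, numerical maximization over subluminal
barotropic fluids gives $M/r_s\lesssim0.364$ \cite{Fujisawa}. Rotating
stars, and incompressible stars with $p>\epsilon$ \cite{Garcia}, are not
covered.

The form of $f$ entered the upper limits only through (\ref{signs}). For
a general $f(R,\phi)$, Equations (\ref{eY})--(\ref{con}) remain valid
with $\mathcal R=r^2(2f-RF)/F$ and $U=V+r^2(RF-f)/(2F)$. The limits
therefore hold for any star satisfying our other assumptions on which
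$RF-f\ge0$ and $2f-RF$ has the sign of $F-1$.

\end{document}
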